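\documentclass[aps,prd,nofootinbib,notitlepage,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Shock wave quantum memory: which detectors record it and what they record}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Unruh-DeWitt detectors in a Dray-'t Hooft spacetime with arbitrary shock profile, to all orders in the strength of the shock. A smoothly moving observer can distinguish the shock wave vacuum from the Minkowski vacuum if and only if the observer crosses the front and the front is curved somewhere. The signature is a power law tail in the excitation spectrum, which is present for uniformly accelerated observers as well. For free fall we obtain an exact and manifestly positive formula for the response. Its large gap limit measures the local curvature, and its small gap limit measures the classical velocity memory. Finally we prove that the response at one gap and one velocity, in an arbitrarily small vacuum patch of the front, determines the entire energy distribution of a compact source. The classical memory outside the source does not determine this distribution.
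\end{abstract}

\maketitle

\section{Introduction}

The relation between asymptotic symmetries, soft hair and gravitational memory \cite{HPS} raises the question of whether a quantum field remembers a wave that has passed through it. The simplest setting is the shock wave of Aichelburg and Sexl \cite{AS} and its generalisation by Dray and 't Hooft \cite{DtH}. A geodesic crossing such a wave is shifted and deflected, which is the classical memory. But the wave creates no particles \cite{Klimcik,GV}, leaves the Unruh particle number unchanged \cite{CLR}, and does not alter the Wightman function between points on the same side of it \cite{Majhi20}.

Majhi \cite{Majhi21} proposed that the quantum memory is visible to a special class of observers, whose trajectories are affected by the shock. The evidence was a numerical transition probability for one field mode, one null path behind the front and one quadratic profile. Gray {\it et al.} \cite{Gray} wrote the Wightman function across the front as an integral for a general profile. For quadratic profiles, i.e.\ plane waves, they showed numerically that an inertial detector crossing the front notices it. Pitelli and Mosna \cite{PM} extended this to all eternal inertial detectors in plane waves, reducing the response to an integral which they evaluated numerically. Cho \cite{Cho} treated an inertial oscillator detector in the same backgrounds beyond weak coupling. These detector calculations use the symmetries of plane waves and do not cover a localised source, not even that of \cite{AS}.

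Here we ask two questions for a general profile. Exactly which observers see the quantum memory, and how much of the shock does it contain? We find that an observer sees it precisely when the observer crosses a curved front, whatever the acceleration and however distant the curvature. For free fall we give the response exactly. We then show that it determines a compact source uniquely, even if all detectors pass outside the source. Detectors are known to be sensitive to distant matter, such as the interior of a star \cite{LS} or a surrounding shell \cite{NMM}. Our last result turns this sensitivity into a uniqueness theorem for shock waves.

\section{Scalar field on the shock wave background}

We place the front at $U=0$ and write
\begin{equation}
ds^2=-dU\,dV+f(x)\,\delta(U)\,dU^2+dx^2,\qquad \nabla^2f=-16\pi G\rho ,
\end{equation}
where $x\in\mathbb{R}^2$ is the transverse position and $T_{UU}=\rho(x)\delta(U)$. The profile $f$ is real and measurable, and it is $C^2$ near the point where a detector crosses. Logarithmic singularities elsewhere, and any growth at infinity, are allowed. The spacetime is flat if $f$ is affine (almost everywhere). Otherwise we call the shock {\it curved}.

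For $\phi=e^{-ikV}\psi(U,x)$ the massless wave equation reads $i\partial_U\psi=-\nabla^2\psi/4k-kf\delta(U)\psi$. The front multiplies $\psi$ by $e^{ikf}$, which expresses continuity of $\phi$ under the identification $V_+=V_-+f(x)$. The quantised field is \cite{Klimcik,CLR,Gray}
\begin{equation}
\phi=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,e^{-ikV}\Big[e^{iU\nabla^2/4k}\,e^{ik\Theta(U)f}\,a_k\Big](x)+{\rm h.c.},
\label{field}
\end{equation}
with $[a_k(x),a^\dagger_{k'}(x')]=\delta(k-k')\delta^2(x-x')$. The state $|0\rangle$ annihilated by the $a_k$ is the Minkowski vacuum before the shock.

A two level detector \cite{Unruh} with gap $\Omega>0$ and coupling $\lambda$ follows the path $X(\tau)=(U(\tau),V(\tau),x(\tau))$, with proper time $\tau$. Its switching function $\chi$ is real, smooth and compactly supported. To lowest order it is excited with probability $\lambda^2F$, where $F$ is the squared norm of $\int d\tau\,\chi\,e^{i\Omega\tau}\phi(X(\tau))|0\rangle$. Splitting the path at the front and using (\ref{field}) gives
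\begin{equation}
F=\big\|A_-+e^{-ikf}A_+\big\|^2,\qquad \|A\|^2\equiv\int_0^\infty\frac{dk}{4\pi k}\int d^2x\,|A(k,x)|^2 .
\label{F}
\end{equation}
Here $A_\pm$ are the flat space amplitudes of the two pieces. Their transverse Fourier transforms are
\begin{equation}
\hat A_\pm(k,p)=\int_{\pm U(\tau)>0}d\tau\,\chi\,e^{i\Phi},\qquad
\Phi=\Omega\tau+kV(\tau)+\frac{p^2}{4k}U(\tau)-p\cdot x(\tau).
\label{A}
\end{equation}
The shock enters only as a relative phase between the two pieces.

\section{Detector's trajectory}

Along a timelike curve $U$ is strictly increasing, so the front is crossed at most once. Suppose this happens at $\tau=0$ and $x=y$, with $\gamma=dU/d\tau$ there. Define
\begin{equation}
\ell_y(x)=f(y)+\nabla f(y)\cdot(x-y),\qquad h(x)=f(x)-\ell_y(x),\qquad r=|x-y| .
\end{equation}
Thus $h$ vanishes almost everywhere exactly when the shock is not curved.

In the region $U>0$ alone, make the Poincar\'e transformation
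\begin{equation}
x\to x-\tfrac12U\,\nabla f(y),\qquad V\to V-\ell_y(x)+\tfrac14U\,|\nabla f(y)|^2 .
\label{unshift}
\end{equation}
It replaces the profile $f$ by $h$. It also undoes the classical memory of a geodesic, namely the shift $f(y)$ in $V$ and the kick $\gamma\nabla f(y)/2$ in $dx/d\tau$ \cite{DtH,Steinbauer}. We call a trajectory {\it smooth} if after (\ref{unshift}) its two pieces join into a smooth timelike curve of Minkowski space. This means that the proper acceleration is smooth, and it includes geodesics and uniformly accelerated paths. The response of that curve in the Minkowski vacuum is denoted by $F_0$. For a path that does not cross, $F_0$ refers to the path itself.

Next we apply three transformations on both sides of the front. A translation sets $X(0)=0$, a null rotation sets $dx/d\tau=0$ at $\tau=0$, and the boost $U\to U/\gamma$, $V\to\gamma V$ brings the detector to rest there. They preserve the initial vacuum, and the boost turns the profile into $\gamma h$. In this frame $U=\tau+O(\tau^2)$, $x=O(\tau^2)$ and
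\begin{equation}
F=\big\|A_0+(e^{-ik\gamma h}-1)A_+\big\|^2,\qquad A_0=A_-+A_+,\qquad F_0=\|A_0\|^2 .
\label{F2}
\end{equation}

We need one estimate along the trajectory. Put
\begin{equation}
\omega=k+\frac{p^2}{4k},\qquad E=\Omega+\omega ,
\end{equation}
and note that $k$, $|p|$ and $p^2/4k$ are all at most $\omega$. The quantity $d\Phi/d\tau-\Omega$ is the frequency of the mode in the instantaneous rest frame, and it equals $\omega$ at $\tau=0$. On a compact interval it is bounded below by a positive multiple of $\omega$, and all its derivatives are $O(\omega)$. Hence $\tau\mapsto\Phi/E=\tau+O(\tau^2)$ is a change of variable whose derivatives, and those of its inverse, are bounded uniformly in $k,p,\Omega$. We make this change and integrate by parts. For smooth compactly supported $u$, integer $j\ge0$ and every $N$, the result is
\begin{equation}
\int_{-\infty}^\infty u\,e^{i\Phi}d\tau=O(E^{-N}),\qquad
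\int_0^\infty\tau^ju\,e^{i\Phi}d\tau=j!\,u(0)\Big(\frac iE\Big)^{j+1}+O(E^{-j-2}),
\label{ibp}
\end{equation}
uniformly in $k,p,\Omega$.

If $\hat A$ depends only on $\omega$, then $\|A\|^2=(4\pi^2)^{-1}\int_0^\infty\omega|\hat A|^2d\omega$. Therefore
\begin{equation}
\hat A=O(E^{-n})\ \Longrightarrow\ \|A\|=O(\Omega^{1-n})\qquad(n\geq2).
\label{norm}
\end{equation}
In particular $F_0$ decays faster than any power of $\Omega$.

\section{Response of the detector}

Below $K_0$ is the modified Bessel function and $\mu=2\sqrt{k(k+\Omega)}$, so that $\mu\ge2k$. We repeatedly use \cite{GR}
\begin{equation}
\int_0^\infty z^{2s-1}K_0^2(z)\,dz=2^{2s-3}\,\frac{\Gamma(s)^4}{\Gamma(2s)} .
\label{K}
\end{equation}

\subsection{Free fall}

{\bf Result 1.} {\it For a geodesic crossing the front define
\begin{equation}
\cF(\Omega,\gamma,y)=\frac{4}{\pi^3}\int_0^\infty k\,dk\int d^2x\;K_0^2(\mu r)\,\sin^2\frac{\gamma k\,h(x)}{2}.
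\label{main}
\end{equation}
This is finite, and it is strictly positive if and only if the shock is curved. For any switching with $\chi(0)=1$,
\begin{equation}
\big|\sqrt F-\sqrt{\cF}\,\big|\le\frac{1}{\sqrt6\,\pi\Omega}\int|\chi''|\,d\tau .
\label{adiab}
\end{equation}
Hence $\cF$ is the limit of the response under $\chi(\tau)\to\chi(\tau/T)$, $T\to\infty$, and the convergence of $\sqrt F$ is uniform in the profile.}

To prove this, note that $\Phi=E\tau$ for a geodesic. Two integrations by parts give $\hat A_\pm=\pm i/E+\hat R_\pm$, with $|\hat R_\pm|\le2E^{-2}\int_{\pm\tau>0}|\chi''|d\tau$. The function $i/E=4ik/(p^2+\mu^2)$ is the Fourier transform of
\begin{equation}
B=\frac{2ik}{\pi}K_0(\mu r),
\end{equation}
and $\|(e^{-ik\gamma h}-1)B\|^2$ is the right side of (\ref{main}). The triangle inequality, together with $(4\pi^2)^{-1}\int\omega E^{-4}d\omega=1/(24\pi^2\Omega^2)$, gives (\ref{adiab}).

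Since $\int d^2x\,K_0^2(\mu r)=\pi/\mu^2$, the range $k\le1$ contributes at most $\pi^{-2}\ln(1+1/\Omega)$ to $\cF$. For $k\ge1$ the squared sine is at most $Ck^2r^4$ for all $x$, because $h=O(r^2)$ near $y$. This range contributes at most $C\int_1^\infty k^3\mu^{-6}dk$, which is bounded uniformly in $\Omega$. Finally, $\cF=0$ requires $\sin(\gamma kh/2)=0$ for almost all $k$ and $x$, and so $h=0$ almost everywhere. This completes the proof.

Equation (\ref{main}) has the structure of the light-front dipole formula of high energy scattering \cite{BKS,NZ}, and related methods have been used for radiation in shock wave backgrounds \cite{LR}. Here the detector carries a cloud $B$ of virtual quanta. The front delays different parts of the cloud by different amounts $h(x)$, and the part which no longer fits the detector is released. The classical memory $\ell_y$ is shared by the detector and its cloud, so it cancels.

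\subsection{Arbitrary motion}

{\bf Result 2.} {\it Consider a smooth timelike trajectory.

(a) If it does not cross the front, or if the shock is not curved, then $F=F_0$.

(b) If it crosses the front, then
\begin{equation}
\liminf_{\Omega\to\infty}\,\Omega^4F\ \ge\ \frac{9\,\gamma^2\chi(0)^2}{140\,\pi^3}\int d^2x\,\frac{h(x)^2}{r^8},
\label{tail4}
\end{equation}
where the integral may be infinite.

(c) If it crosses the front and $|h|\le Cr^2$ for all $x$, then
\begin{equation}
\lim_{\Omega\to\infty}\Omega^2F=\frac{\gamma^2\chi(0)^2}{1920\,\pi^2}\Big[(\nabla^2f)^2+2\,\partial_A\partial_Bf\,\partial_A\partial_Bf\Big]_{x=y}.
\label{tail2}
\end{equation}
Since $F_0$ decays faster than any power, $F\ne F_0$ for some gap and switching if and only if the observer crosses the front and the shock is curved.}

Part (a) follows from (\ref{F}) and (\ref{F2}). Without a crossing one of $A_\pm$ vanishes, and the phase drops out of the norm. If the shock is not curved, then $h=0$.

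For (b) we may discard $A_0$ in (\ref{F2}), since its norm decays faster than any power. Set $k=t/\Omega$ with $t>0$ fixed, so that $E=\Omega(1+p^2/4t)+t/\Omega$. By (\ref{ibp}), $\Omega\hat A_+\to i\chi(0)/(1+p^2/4t)$ in $L^2(d^2p)$. Hence
\begin{equation}
\Omega A_+\to\frac{2it}{\pi}\chi(0)K_0(2\sqrt t\,r)\ \ {\rm in}\ L^2(d^2x),\qquad
\Omega\,(e^{-ik\gamma h}-1)\to-it\gamma h\ \ {\rm pointwise}.
\end{equation}
We have $dk/k=dt/t$. Apply Fatou's lemma first in $x$, along almost everywhere convergent subsequences, and then in $t$. This gives
\begin{equation}
\liminf_{\Omega\to\infty}\Omega^4F\ge\frac{\gamma^2\chi(0)^2}{\pi^3}\int d^2x\,h^2\int_0^\infty t^3K_0^2(2\sqrt t\,r)\,dt .
\end{equation}
By (\ref{K}) the last integral is $9/(140\,r^8)$, which proves (\ref{tail4}).

For (c) we first compare with free fall. Differentiating (\ref{A}) and using (\ref{ibp}) gives, for $\Omega\ge1$,
\begin{align}
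k\nabla_p^2\hat A_+&=\int_0^\infty d\tau\,\chi\,e^{i\Phi}\Big[iU-\frac{p^2}{4k}U^2+U\,p\cdot x(\tau)-k\,x(\tau)^2\Big]\nonumber\\
&=\chi(0)\Big[-\frac{i}{E^2}+\frac{ip^2}{2kE^3}\Big]+O(E^{-3}).
\end{align}
The last bracket equals $k\nabla_p^2(i/E)$. So (\ref{norm}) yields $\|kr^2(A_+-\chi(0)B)\|=O(\Omega^{-2})$. As $|e^{-ik\gamma h}-1|\le C\gamma kr^2$, we obtain
\begin{equation}
\sqrt F=|\chi(0)|\sqrt{\cF}+O(\Omega^{-2}).
\end{equation}
Now rescale $k\to\Omega k$ and $x-y\to(x-y)/\Omega$ in (\ref{main}). By dominated convergence, the leading term arises from replacing the sine by its argument and $h$ by its quadratic Taylor term $Q$. For any quadratic form $Q$, Eq.~(\ref{K}) gives
\begin{equation}
\frac{\gamma^2}{\pi^3}\int_0^\infty k^3dk\int d^2x\,Q^2K_0^2(\mu r)=\frac{\gamma^2\langle Q^2/r^4\rangle}{60\pi^2\Omega^2},
\label{Q}
\end{equation}
where $\langle\cdot\rangle$ is the angular average. For $Q=\frac12\partial_A\partial_Bf\,(x-y)^A(x-y)^B$ this average is $1/32$ of the bracket in (\ref{tail2}). This proves (c).

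\subsection{Small gap and the classical memory}

Although $\ell_y$ cancels locally, it controls the growth of $h$ far from the detector. The classical memory therefore reappears at small gap.

{\bf Result 3.} {\it Let $f(x)=o(|x|)$ at infinity. Let $\eta$ be the relative rapidity of the incoming and outgoing velocities of the geodesic, so that $2\sinh(\eta/2)=\gamma|\nabla f(y)|/2$. Then
\begin{equation}
\lim_{\Omega\to0}\frac{\cF}{\ln(1/\Omega)}=\frac{1}{2\pi^2}\Big(1-\frac{\eta}{\sinh\eta}\Big).
\label{soft}
\end{equation}}

To see this, put $x=y+\xi/\mu$ in (\ref{main}):
\begin{equation}
\cF=\frac1{\pi^3}\int_0^\infty\frac{S\,dk}{k+\Omega},\qquad S=\int d^2\xi\,K_0^2(|\xi|)\sin^2\frac{\gamma k\,h(y+\xi/\mu)}{2}\le\pi .
\end{equation}
Fix a small $\delta>0$. The ranges $k<\Omega/\delta$ and $k>\delta$ stay bounded as $\Omega\to0$, by $S\le\pi$ and the estimate for $k\ge1$ given above. In the remaining range, as $\delta\to0$, we have $k/\mu\to1/2$ and $k\,h(y+\xi/\mu)\to-\nabla f(y)\cdot\xi/2$, uniformly in $k$ for each $\xi\neq0$. By dominated convergence $S$ tends uniformly to $\frac12\int d^2\xi\,K_0^2\,(1-\cos q\cdot\xi)$, with $q=\gamma\nabla f(y)/2$. The convolution theorem and a Feynman parameter give
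\begin{equation}
\int d^2\xi\,K_0^2(|\xi|)\cos q\cdot\xi=\pi\int_0^1\frac{dt}{1+t(1-t)q^2}=\frac{\pi\eta}{\sinh\eta}.
\end{equation}
Taking $\Omega\to0$ and then $\delta\to0$ proves (\ref{soft}). The coefficient is the familiar soft emission factor \cite{Weinberg} of a scalar charge whose velocity changes suddenly.

A few remarks will place these results relative to earlier work.
\begin{itemize}
\item The null path of \cite{Majhi21} lies entirely behind the front, so $A_-=0$. The argument for Result 2(a) holds at each $k$ and does not need a timelike path. Summed over transverse momenta, the probability is thus the one that the same curve has in Minkowski space, as the same-side Wightman function \cite{Majhi20,Gray} also implies. The dependence on the shock strength found in \cite{Majhi21} comes from the chosen curve and from selecting a single mode. What decides whether an observer sees the memory is the crossing.

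\item A uniformly accelerated detector that is switched on while crossing a curved front does see the memory. Its rapidly decaying spectrum acquires a power law tail, and the coefficient (\ref{tail2}) does not depend on the acceleration. This is consistent with \cite{CLR}, which concerns global number operators.

\item The bound (\ref{tail4}) holds for arbitrarily short switching, even if spacetime is flat in a neighbourhood of the whole interaction.

\item For a massless particle of energy $\varepsilon$ one has $f=-8G\varepsilon\ln|x|$. A small disc around the source contributes only $O(\Omega^{-4})$ to (\ref{main}), so (\ref{tail2}) still applies to $\cF$, with $\chi(0)=1$. Thus $\Omega^2\cF\to2\gamma^2G^2\varepsilon^2/(15\pi^2|y|^4)$ at large gap. At small gap (\ref{soft}) holds with $\sinh(\eta/2)=2\gamma G\varepsilon/|y|$.
\end{itemize}

\section{Recovering the shock from the response}

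By a {\it beam} we mean a nonzero, finite, positive measure $\rho$ of compact support. Point particles are included. Its profile is
\begin{equation}
f(x)=-8G\int\rho(d^2x')\ln|x-x'| ,
\end{equation}
and all powers of $f$ are locally integrable. Let $K\subset\{|x|\le R_0\}$ be a compact set with connected complement which contains the support. Identifying the plane with $\mathbb{C}$, we have for $|x|>R_0$
\begin{equation}
f=-c\ln|x|+{\rm Re}\sum_{n\ge1}\frac{m_n}{x^n},\qquad c=8G\!\int\!\rho>0,\qquad |m_n|\le cR_0^n .
\label{multi}
\end{equation}
The classical memory outside $K$ depends only on $c$ and the $m_n$. For example, it is the same for all axisymmetric beams with a given axis and energy. The quantum memory contains more.

{\bf Result 4.} {\it Fix any $\Omega>0$ and $\gamma>0$. Suppose two beams supported in $K$ give the same $\cF(\Omega,\gamma,y)$ for all $y$ in a nonempty open subset of the complement of $K$. Then the two beams are equal.}

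We show in turn that $\cF$ is analytic outside $K$, that its behaviour at large $|y|$ fixes the exterior field, and that the remaining terms fix the interior. Throughout we write $2\sin^2(z/2)=1-\cos z$ and use
\begin{equation}
|1-\cos z|\le\tfrac12|z|^2e^{|{\rm Im}z|},\qquad |K_0(z)|\le K_0({\rm Re}\,z)\quad({\rm Re}\,z>0).
\label{ineq}
\end{equation}

\subsection{Analyticity}

Take $y_0\notin K$ at distance greater than $3d$ from $K$. Let $\zeta(\xi)$ be smooth, equal to $1$ for $|\xi|\le d$ and to $0$ for $|\xi|\ge2d$. For $y$ near $y_0$, substitute $x=y_0+\xi+\zeta(\xi)(y-y_0)$ in (\ref{main}).

Now let the two components of $y$ become complex, with $|y-y_0|<\epsilon$. The point $x$ depends on $y$ only where $f$ is harmonic. Also $r=\sqrt{(x-y)\cdot(x-y)}$ equals $|\xi|$ for $|\xi|\le d$. So the integrand, including the Jacobian, is holomorphic in $y$ for small $\epsilon$, and
\begin{equation}
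{\rm Re}\,r\ge\tfrac12|\xi|,\qquad |{\rm Im}\,h|\le C\epsilon|\xi|,\qquad |h|\le C|\xi|^2+w(\xi).
\end{equation}
Here $w$ accounts for the singularities of $f$. It is square integrable, independent of $y$, and has compact support in $|\xi|\ge2d$.

For small $\epsilon$, (\ref{ineq}) bounds the integrand by a constant times $k^3(|\xi|^4+w^2)\,e^{\mu|\xi|/2}K_0^2(\mu|\xi|/2)$, which is integrable. Hence $\cF$ is real analytic on the complement of $K$. Since the complement is connected, the two responses agree at every $y\notin K$.

\subsection{The exterior field}

Write $y=Re^{i\theta}$ and $\cF_j(R)=(2\pi)^{-1}\oint e^{ij\theta}\cF\,d\theta$. We claim that
\begin{equation}
\lim_{R\to\infty}R^{4+j}\cF_j(R)=\frac{\gamma^2}{480\pi^2\Omega^2}\times
\begin{cases}c^2,&j=0,\\ j(j+1)\,c\,m_j,&j\ge1.\end{cases}
\label{read}
\end{equation}
The error terms must be small compared with $R^{-4-j}$ for every $j$. We achieve this by moving $\theta$ into the complex plane. Put $R_1=8R_0$ and $e^\sigma=R/R_1$. On the line ${\rm Im}\,\theta=\sigma$ we have $|e^{ij\theta}|=O(R^{-j})$. Split the $x$ integral in (\ref{main}) at $|x|=R/2$.

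{\it Inner part.} Write $x=\varrho e^{i\varphi}$ with $\varrho<R/2$. At each $\varrho$ shift $\theta\to\theta+i\sigma$ and $\varphi\to\varphi+i\sigma'$ together, where $\sigma'=\max\{0,\ln(2\varrho/R_1)\}$. The variables $x,\bar x,y,\bar y$ are continued separately. Throughout the shift
\begin{equation}
|y|,\,|\bar y|\ge R_1,\qquad |x/y|,\,|\bar x/\bar y|\le\tfrac12 .
\end{equation}
Moreover $|x|,|\bar x|\ge R_1/2$ whenever $\sigma'>0$, while $\varphi$ stays real if $\sigma'=0$. So the series (\ref{multi}) converges, with a bounded sum, wherever it is continued, and the shift is allowed.

From $r^2=R^2(1-x/y)(1-\bar x/\bar y)$ we get ${\rm Re}\,r\ge R/3$. Also ${\rm Im}\,h$ is bounded, and $\int_{\varrho<R/2}|h|^2d^2x=O(R^2\ln^2R)$. Since $\int k^3e^{Ck}K_0^2(\mu R/3)\,dk=O(R^{-8})$, the inner part contributes $O(R^{-6-j}\ln^2R)$ to $\cF_j$.

{\it Outer part.} Rotate the plane so that the detector is at the point $R$ and the profile is $f_\theta(x)=f(e^{i\theta}x)$. Keep $x$ real and continue $\theta$ to $|{\rm Im}\,\theta|\le\sigma$. For $|x|\ge R/2$ the $n$th term of (\ref{multi}) is then at most $c\,4^{-n}$. Hence the derivatives of $f_\theta$ of order $\nu=1,2,3$ are $O(R^{-\nu})$ there, uniformly in $\theta$. With $Q$ the quadratic Taylor term of $f_\theta$ at $R$, it follows that
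\begin{equation}
|h|\le C\min\Big(\frac rR,\frac{r^2}{R^2}\Big),\qquad |h^2-Q^2|\le C\frac{r^5}{R^5}.
\end{equation}
For large $R$ we therefore have
\begin{equation}
1-\cos\gamma kh=\tfrac12\gamma^2k^2Q^2+O\Big(\frac{k^2r^5}{R^5}+\frac{k^4r^8}{R^8}e^{\mu r}\Big).
\end{equation}
The error integrates to $O(R^{-5})$, because $\int k^3\mu^{-7}dk$ and $\int k^5\mu^{-10}dk$ converge. Extending the $Q^2$ term over the inner disc, where $r>R/2$, costs another $O(R^{-5})$.

For a harmonic profile $\langle Q^2/r^4\rangle=\frac12\,\partial^2f\,\bar\partial^2f$, where $\partial$ is the holomorphic derivative. By (\ref{Q}) and (\ref{multi}), the outer part equals
\begin{equation}
\frac{\gamma^2}{480\pi^2\Omega^2R^4}\Big(c+\sum_n\frac{n(n+1)m_n}{y^n}\Big)\Big(c+\sum_n\frac{n(n+1)\bar m_n}{\bar y^n}\Big)+O(R^{-5}).
\end{equation}
The remainder is holomorphic, and the bound is uniform, in the strip $|{\rm Im}\,\theta|\le\sigma$. It thus contributes $O(R^{-5-j})$ to $\cF_j$, and the first term gives (\ref{read}).

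Since $c>0$, Eq.~(\ref{read}) determines $c$ and every $m_j$. The two profiles $f_1,f_2$ therefore agree for $|x|>R_0$. Being harmonic, they agree everywhere outside $K$.

\subsection{The interior}

The function $\ell_y$ is now common to the two beams. By (\ref{multi}),
\begin{equation}
-\ell_y(x)=L+g(x,y),\qquad L=c\,(\ln R-1),
\end{equation}
where $g$ is a convergent series in $1/R$ without constant term. Its coefficients are affine in $(x,\bar x)$ and are trigonometric polynomials in $\theta$.

The difference of the two responses is an integral over $K$ only. Define
\begin{equation}
q_m=f_1^m-f_2^m,\qquad J_n(r)=\int_0^\infty k^{n+1}K_0^2(\mu r)\,dk .
\end{equation}
Each $q_m$ is integrable and supported in $K$. Changing variable to $k(k+\Omega)$, expanding at zero and using (\ref{K}) gives the large $r$ expansion
\begin{equation}
J_n(r)\sim\frac{\Gamma(s)^4}{4\,\Gamma(2s)}\,\frac{1}{(\Omega r^2)^{s}}\Big(1+\sum_{\nu\ge1}\frac{d_{n\nu}}{r^{2\nu}}\Big),\qquad s=n+2 .
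\label{J}
\end{equation}
Now expand the cosine. Stopping at order $n$ leaves an error $O(R^{-2n-8}L^{n+2})$. Equality of the responses therefore gives the asymptotic identity
\begin{equation}
\sum_{\substack{m\ge1,\ i,\,l\ge0\\ n=m+i+l\ {\rm even}}}\frac{(-1)^{n/2}\gamma^n}{m!\,i!\,l!}\,L^l\int d^2x\;q_m\,g^i\,J_n(|x-y|)\sim0 .
\label{zero}
\end{equation}
Each power of $1/R$ occurs with finitely many powers of $L$, and $L\to\infty$. So the coefficient of every product of a power of $L$ and a power of $1/R$ vanishes.

Suppose that $q_1\ne0$. Let $N_m$ be the lowest degree $a+b$ of a nonzero moment
\begin{equation}
M_m^{ab}=\int d^2x\,q_m\,x^a\bar x^b ,
\end{equation}
with $N_m=\infty$ if there is none. By the Weierstrass theorem $N_1$ is finite. Let $W$ be the minimum of $2m+N_m$ over $m\geq1$, and let $m_0$ be the smallest $m$ attaining it.

In the expansion of $R^{2n+4}g^iJ_n(|x-y|)$, the coefficient of $R^{-\nu}$ is a polynomial of degree at most $\nu$ in $(x,\bar x)$. Hence the term $(m,i,l)$ of (\ref{zero}) is
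\begin{equation}
O\big(L^lR^{-2l-4-2i-(2m+N_m)}\big).
\end{equation}
The coefficient of $L^lR^{-2l-4-W}$ thus receives contributions only from $i=0$ and $m\ge m_0$, through moments of degree exactly $W-2m$. Only the leading term of (\ref{J}) produces these moments. It does so through
\begin{equation}
|x-y|^{-2s}=R^{-2s}\sum_{a,b\ge0}\frac{(s)_a(s)_b}{a!\,b!}\Big(\frac xy\Big)^a\Big(\frac{\bar x}{\bar y}\Big)^b ,
\end{equation}
where $(s)_a=\Gamma(s+a)/\Gamma(s)$.

Choose $a,b$ with $a+b=N_{m_0}$ and $M_{m_0}^{ab}\neq0$. Take any $l\ge0$ with the same parity as $m_0$, and select the Fourier component $e^{-i(a-b)\theta}$. Only $m=m_0+2j$ with $0\le2j\le\min(a,b)$ can contribute, through the moment $M_{m_0+2j}^{a-2j,\,b-2j}$. Put $s=m_0+l+2$ and use $(s+2j)_{a-2j}=\Gamma(s+a)/\Gamma(s+2j)$. After removing common nonzero factors we find
\begin{equation}
\sum_jC_j\,\frac{\Gamma(s+2j)^2}{\Gamma(2s+4j)}=0,\qquad
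C_j=\frac{(-\gamma^2/\Omega^2)^j\,M_{m_0+2j}^{a-2j,\,b-2j}}{(m_0+2j)!\,(a-2j)!\,(b-2j)!}.
\end{equation}
The $C_j$ do not depend on $s$. By the duplication formula this is equivalent to
\begin{equation}
\sum_j\frac{C_j}{16^j}\,\frac{(s)_{2j}}{(s+\frac12)_{2j}}=0 .
\end{equation}
The left side is a rational function of $s$ with infinitely many zeros, so it vanishes identically. At $s=0$ only the term $j=0$ survives, and hence $C_0=0$. This contradicts $M_{m_0}^{ab}\ne0$. Therefore $f_1=f_2$ almost everywhere, the two beams coincide, and Result 4 is proved.

The interior is visible because the kernels $J_n$ are not harmonic. A similar mechanism underlies Riesz's uniqueness theorem for non-Newtonian potentials \cite{Riesz}. The last step above is needed because the response is nonlinear in $f$, so that different powers of the profile could otherwise have cancelled.

\section{Conclusion}

The quantum memory of a Dray-'t Hooft shock is indeed observer dependent, as proposed in \cite{Majhi21}. However, the observers who see it are not singled out by a deformation of their paths. Among smooth timelike observers they are exactly those who cross a curved front, whether inertial or accelerated.

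For free fall the effect is given for every profile by (\ref{main}), which interpolates between the classical velocity memory at small gap and the local curvature at large gap. It also holds strictly more information than the classical memory outside the source. One kind of detector, sent through a small vacuum patch, determines the whole beam.

Our results are exact in the strength of the shock but of lowest order in the detector coupling. They refer to a front of zero thickness, and for a front of finite duration we expect the power law tails to be cut off at gaps above the inverse duration. Result 4 establishes uniqueness only. Its proof uses analytic continuation, and we make no claim about stability under measurement errors.

\end{document}
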